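\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\wb}{\mathbf{w}}
\newcommand{\gb}{\mathbf{g}}
\newcommand{\qb}{\mathbf{q}}
\newcommand{\zb}{\mathbf{z}}
\newcommand{\El}{\mathcal{L}}
\newcommand{\Non}{\mathcal{N}}
\newcommand{\Cub}{C_{\mathrm{ub}}}
\newcommand{\Cper}{C_{\mathrm{per}}}
\newcommand{\Pt}{\widetilde{\Phi}_0}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\Re}{\mathrm{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks[3]

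\title{Nonlinear stability of FitzHugh-Nagumo wave trains against fully nonlocalized perturbations via a normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alexopoulos and de Rijk have shown that diffusively spectrally stable wave trains in the FitzHugh-Nagumo system are nonlinearly stable against bounded perturbations, and that the perturbed phase follows a viscous Hamilton-Jacobi equation. We give a short, self-contained proof of their theorem. An explicit near-identity change of variables, built from a second-order modulation ansatz and the Cole-Hopf transform, makes the nonlinearity integrable in time without losing derivatives. A single Duhamel estimate in the supremum norm then gives stability. The linear bounds follow from a compactness property of the time-one map. No resolvent expansion, inverse Laplace transform, quasilinear equation or damping estimate is needed. The proof also removes the logarithms from the decay rates, the dependence of the constants on derivatives of the initial data, and the condition on the group velocity.

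\paragraph*{Keywords.} Periodic waves; nonlinear stability; nonlocalized perturbations; FitzHugh-Nagumo system; normal form; Cole-Hopf transform\\
\textbf{Mathematics Subject Classification (2020).} 35B10; 35B35; 35K57
\end{abstract}

\section{Introduction}

This paper concerns the effect of small bounded perturbations on periodic traveling waves, or \emph{wave trains}, of the FitzHugh-Nagumo (FHN) system
\begin{align} \label{FHN}
\partial_t \ub = D\ub_{xx} + F(\ub), \qquad D = \begin{pmatrix} 1 & 0\\ 0 & 0\end{pmatrix}, \qquad F(\ub) = \begin{pmatrix} u(1-u)(u-\mu) - v\\ \varepsilon(u - \gamma v - \mu)\end{pmatrix},
\end{align}
where $\ub = (u,v)^\top$, $x \in \R$, $\mu \in \R$ and $\varepsilon,\gamma > 0$. A wave train $\phi_0(x - c_0t)$ is an equilibrium of
\begin{align} \label{FHNco}
\partial_t \ub = \mathcal F(\ub) := D\ub_{\zeta\zeta} + c_0\ub_\zeta + F(\ub), \qquad \zeta = x - c_0t.
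\end{align}
The spectrum of the linearization at $\phi_0$ reaches the origin, so that perturbations relax at best diffusively.

For parabolic systems, and perturbations which are localized up to a phase modulation, nonlinear stability is well understood; see~\cite{Sch,SSSU,JNRZ}. A theory without localization was initiated by Hilder, de Rijk and Schneider~\cite{HRS} for the Ginzburg-Landau equation, and by de Rijk~\cite{dR} for parabolic reaction-diffusion systems. In that theory only derivatives of the phase decay, and the critical quadratic term in the phase equation is removed by the Cole-Hopf transform.

System~\eqref{FHN}, whose second component does not diffuse, was treated by Alexopoulos and de Rijk~\cite{AdR}. Theirs is the only proof for~\eqref{FHN} known to us. Its linear part connects the inverse Laplace representation of the semigroup to the resolvent expansions of~\cite{ACRS1} and the low-frequency bounds of~\cite{dR}. Its nonlinear part couples a quasilinear equation for the inverse-modulated perturbation $\ub(\zeta - \psi,t) - \phi_0(\zeta)$ to equations for the phase $\psi$, a residual and a Cole-Hopf variable. Lost derivatives are recovered by a damping estimate in uniformly local Sobolev spaces. The later works~\cite{AdR2} on large modulations and~\cite{dRvW} on planar fronts concern parabolic systems. The latter simplifies the tracking of the phase by means of a forced Hamilton-Jacobi equation, but both retain the inverse-modulated perturbation.

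Here we prove the theorem of~\cite{AdR}, in a slightly stronger form, by estimating one semilinear equation in the supremum norm.

\subsection{Hypotheses on the wave train and its spectrum}

Let $\Cub^m(\R)$ be the space of functions whose derivatives up to order $m$ are bounded and uniformly continuous. We assume the following.
\begin{itemize}
\item[(H1)] Equation~\eqref{FHNco} has a smooth, nonconstant, $T$-periodic equilibrium $\phi_0 \colon \R \to \R^2$.
\item[(H2)] The speed $c_0$ is nonzero.
\end{itemize}
Hypothesis (H2) follows from the hypothesis with the same label in~\cite{AdR}; see Remark~\ref{r:compare}. The linearization and its Bloch operators are
\begin{align*}
\El_0 = D\partial_\zeta^2 + c_0\partial_\zeta + F'(\phi_0), \qquad \El(\xi) = D(\partial_\zeta + \ri\xi)^2 + c_0(\partial_\zeta + \ri\xi) + F'(\phi_0).
\end{align*}
They act on $\Cub(\R)$ and $L^2_{\mathrm{per}}(0,T)$, with domains $\Cub^2 \times \Cub^1$ and $H^2_{\mathrm{per}} \times H^1_{\mathrm{per}}$, respectively. As in~\cite{AdR}, we impose \emph{diffusive spectral stability}.
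\begin{itemize}
\item[(D1)] Every $\lambda \in \sigma(\El_0) \setminus \{0\}$ has negative real part.
\item[(D2)] For some $\theta_0 > 0$, the bound $\Re\,\sigma(\El(\xi)) \leq -\theta_0\xi^2$ holds for all $\xi \in [-\frac\pi T,\frac\pi T)$.
\item[(D3)] The eigenvalue $0$ of $\El(0)$ is algebraically simple.
\end{itemize}
For the existence and spectral stability of wave trains in~\eqref{FHN} we refer to~\cite{CS,ACRS2}.

Throughout, we use the normalized inner product $\langle f,g\rangle = \frac1T\int_0^T f^*g\,\de\zeta$. By (H2), the operator $\El(0)$ has compact resolvent. By (D3), its kernel is spanned by $\phi_0'$, and the kernel of its adjoint is spanned by a smooth real function $\Pt$ with $\langle\Pt,\phi_0'\rangle = 1$. We abbreviate $\ell = \langle\Pt,\cdot\rangle$. The Fredholm alternative shows that
\begin{align} \label{e:bordered}
(\wb,a) \mapsto \big(\El(0)\wb + a\phi_0',\ \ell\wb\big)
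\end{align}
is an isomorphism from $(H^2_{\mathrm{per}} \times H^1_{\mathrm{per}}) \times \C$ onto $L^2_{\mathrm{per}} \times \C$. This yields the usual continuation in the wavenumber, cf.~\cite[Section~4.2]{DSSS}.

\begin{proposition} \label{p:family}
Assume {\upshape (H1), (H2)} and {\upshape (D3)}. For $k$ near $1$ there are real functions $\omega(k)$ and $\phi(\zeta;k)$, smooth in all variables and $T$-periodic in $\zeta$, with $\omega(1) = c_0$, $\phi(\cdot;1) = \phi_0$, $\ell\,\partial_k\phi(\cdot;1) = 0$ and
\begin{align} \label{e:profile}
k^2D\phi'' + \omega(k)\phi' + F(\phi) = 0.
\end{align}
\end{proposition}
\begin{proof}
Supplement~\eqref{e:profile} with $\ell(\phi - \phi_0) = 0$ and apply the implicit function theorem. The derivative with respect to $(\phi,\omega)$ is~\eqref{e:bordered}. Joint smoothness follows because~\eqref{e:profile} is a regular ordinary differential equation when $\omega(k) \neq 0$.
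\end{proof}

We fix any such family, write $\phi_1 = \partial_k\phi(\cdot;1)$, and set
\begin{align} \label{e:coeff}
c_g = \omega'(1) - c_0, \qquad d = \big\langle\Pt, D\phi_0' + 2D\phi_1'\big\rangle, \qquad \nu = -\tfrac12\omega''(1).
\end{align}
The derivative of~\eqref{e:profile} with respect to $k$ at $k = 1$ is
\begin{align} \label{e:phi1}
\El_0\phi_1 + 2D\phi_0'' + \omega'(1)\phi_0' = 0.
\end{align}
Applying $\ell$ to this identity, and to the second derivative of~\eqref{e:profile}, gives $c_g = -2\langle\Pt,D\phi_0''\rangle - c_0$ and
\begin{align} \label{e:nu}
\nu = \big\langle\Pt, D(\phi_0'' + 2\phi_1'') + \tfrac12F''(\phi_0)(\phi_1,\phi_1)\big\rangle - 2\big\langle\Pt,D\phi_0''\big\rangle\big\langle\Pt,\phi_1'\big\rangle.
\end{align}

\subsection{Main result}

We write $\|\cdot\|$ for the supremum norm and for the operator norms it induces.

\begin{theorem} \label{t:main}
Assume {\upshape (H1), (H2)} and {\upshape (D1)-(D3)}. There are $\epsilon_0,M > 0$ such that the following holds for every $\wb_0 \in \Cub^3(\R) \times \Cub^2(\R)$ with $E_0 := \|\wb_0\| < \epsilon_0$. Equation~\eqref{FHNco} has a unique global classical solution
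\begin{align} \label{e:reg}
\ub \in C\big([0,\infty),\Cub^3(\R) \times \Cub^2(\R)\big) \cap C^1\big([0,\infty),\Cub^1(\R)\big)
\end{align}
with $\ub(0) = \phi_0 + \wb_0$. There is a phase $\psi \in C^\infty(\R \times [0,\infty),\R)$, with $\psi(0) = 0$ and $\psi(t) \in \Cub^m(\R)$ for all $m$ and $t$, such that for $t \geq 0$
\begin{align}
\|\ub(t) - \phi_0\| &\leq ME_0, \label{e:m1}\\
\|\ub(t) - \phi_0(\cdot + \psi(t))\| &\leq \frac{ME_0}{\sqrt{1+t}}, \label{e:m2}\\
\big\|\ub(t) - \phi\big(\cdot + \psi(t)(1 + \psi_\zeta(t));1 + \psi_\zeta(t)\big)\big\| &\leq \frac{ME_0}{1+t}, \label{e:m3}
\end{align}
and
\begin{align} \label{e:m4}
\begin{gathered}
\|\psi(t)\| \leq ME_0, \qquad \|\psi_\zeta(t)\|, \|\partial_t\psi(t)\| \leq \frac{ME_0}{\sqrt{1+t}},\\
\|\psi_{\zeta\zeta}(t)\|_{\Cub^4}, \|\partial_t\psi_\zeta(t)\|_{\Cub^3} \leq \frac{ME_0}{1+t}.
\end{gathered}
\end{align}
Furthermore, $d > 0$, and the viscous Hamilton-Jacobi problem
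\begin{align} \label{e:HJ}
\partial_t\breve\psi = d\breve\psi_{\zeta\zeta} - c_g\breve\psi_\zeta + \nu\breve\psi_\zeta^2, \qquad \breve\psi(0) = \Pt^*\wb_0,
\end{align}
has a unique solution $\breve\psi \in C([0,\infty),\Cub^2(\R)) \cap C^1([0,\infty),\Cub(\R))$. For $j = 0,1$ and $t \geq 0$ it satisfies
\begin{align} \label{e:m5}
t^{\frac j2}\big\|\partial_\zeta^j\big(\psi(t) - \breve\psi(t)\big)\big\| \leq ME_0\left(E_0 + \frac1{\sqrt{1+t}}\right).
\end{align}
\end{theorem}

Theorem~\ref{t:main} contains the main theorem of~\cite{AdR}. There, $\epsilon_0$ and $M$ depend on a bound for $\wb_0$ in $\Cub^3 \times \Cub^2$. Moreover, the decay rates in~\eqref{e:m3}, in the second line of~\eqref{e:m4} and in~\eqref{e:m5} carry a factor $\log(2+t)$, and the term $E_0$ in the parentheses in~\eqref{e:m5} is replaced by $E_0^\alpha$ for some $\alpha > 0$.

\begin{remark} \label{r:compare}
In~\cite{AdR} it is assumed that $c_g = -2\langle\Pt,D\phi_0''\rangle - c_0$ is negative. This implies (H2). Indeed, suppose $c_0 = 0$ and write $\phi_0 = (u_0,v_0)^\top$. Then $\mathrm{diag}(\varepsilon,-1)\El(0)$ is symmetric, so $\Pt$ is a multiple of $(\varepsilon u_0',-v_0')^\top$. Hence $c_g$ is a multiple of $\int_0^Tu_0'u_0''\,\de\zeta = 0$.
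\end{remark}

\begin{remark}
The factor $1/T$ in the inner product is not displayed in~\cite{AdR}. It does not affect $c_g$, $d$ or $\nu$, but the initial condition in~\eqref{e:HJ} requires it. To see this, take $\wb_0 = \phi_0(\cdot + a) - \phi_0$ with $a$ small. Then $\psi(t) \to a$, while $\breve\psi(t)$ tends to $a$ times the mean of $\Pt^*\phi_0'$, up to $O(a^2)$. We have also corrected two misprints in the arXiv version of~\cite{AdR}, which has $\partial_{\zeta kk}\phi$ for $\phi_1''$ in~\eqref{e:nu} and $\phi_0$ for $\phi$ in~\eqref{e:m3}.
\end{remark}

\subsection{Strategy of proof and relation to earlier work}

Suppose one writes $\ub$ as a modulated wave train plus a remainder $\zb$. The equation for $\zb$ is semilinear, but it contains the term $(F'(\phi_0(\cdot + \psi)) - F'(\phi_0))\zb$, whose coefficient does not decay. Modulating phase and wavenumber leaves a remainder of size $t^{-1}$, so this term just fails to be integrable in time. Such terms are the reason for working with the inverse-modulated perturbation, at the price of a quasilinear equation; see~\cite{Zum}.

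Our observation is that one more term in the ansatz removes the obstruction. We add a corrector proportional to the second derivative of the phase, after which $\zb$ is of size $t^{-3/2}$. We also parameterize the phase by its Cole-Hopf variable from the outset, and let this variable be a low-pass filtered component of the new unknown $\qb$. The ansatz then becomes a near-identity change of variables $\ub = \Psi(\qb)$ on $\Cub(\R)$, which turns~\eqref{FHNco} into $\partial_t\qb = \El_0\qb + \Non$. For a suitable continuous seminorm $[\,\cdot\,]$ on $\Cub(\R)$ we prove
\begin{align} \label{e:two}
\|\re^{\El_0t}\gb\| + (1+t)^{\frac32}\big[\re^{\El_0t}\gb\big] \lesssim \|\gb\|, \qquad \|\Non\| \lesssim \|\qb\|\,[\qb].
\end{align}
Stability follows from~\eqref{e:two} in a few lines. The phase $\psi$ takes no part in the iteration and is defined afterwards by a formula.

For the linear estimate we use that the time-one map of each Bloch operator is a compact perturbation of a strict contraction. The spectral hypotheses therefore control the Bloch semigroups directly, and no resolvent has to be estimated.

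Several ingredients are known. Modulation expansions and equation~\eqref{e:HJ} are developed in~\cite{DSSS}, and second-order correctors are standard in homogenization~\cite{BLP}. Mode filters were used for diffusive stability by Schneider~\cite{Sch}. Normal forms that make the nonlinearity irrelevant were constructed, for localized perturbations, by Gallay and Scheel~\cite{GS} and by Scheel and Wu~\cite{SW}. The use of the Cole-Hopf transform in the $L^\infty$-theory is due to de Rijk~\cite{dR}, and Lemma~\ref{l:transfer} is an operator-valued form of the integration by parts in~\cite{HRS,dR}. Compactness arguments for partly parabolic systems go back to Evans~\cite{Evans}. Bounding the evolution frequency by frequency through semigroup theory, in place of resolvent kernels, is also the approach of~\cite{dRvW}. What we add is the transformation $\Psi$ and the reduction of the theorem to~\eqref{e:two}. None of the works just named is used in the proofs, which rely only on textbook results.

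\subsection{Outline}

We study the Bloch semigroups in~\S\ref{s:bloch} and prove the linear estimate in~\eqref{e:two} in~\S\ref{s:lin}. The normal form and the nonlinear estimate are the subject of~\S\ref{s:nf}. Theorem~\ref{t:main} is proved in~\S\ref{s:proof}, and~\S\ref{s:disc} comments on the scope of the argument.

\paragraph*{Notation.} Hypotheses (H1), (H2) and (D1)-(D3) are in force from now on. We write $a \lesssim b$ if $a \leq Cb$ with a constant $C$ independent of time, frequency and the functions being estimated. We set $I = [-\frac\pi T,\frac\pi T]$ and $A = d\partial_\zeta^2 - c_g\partial_\zeta$. The space $\Cper$ of continuous $T$-periodic functions carries the supremum norm.

\section{Floquet-Bloch analysis} \label{s:bloch}

In this section we show that the Bloch semigroups decay exponentially, apart from one critical mode, and we expand that mode to second order.

Write $\El_0 = \mathrm{diag}(\partial_\zeta^2 + c_0\partial_\zeta,\, c_0\partial_\zeta - \varepsilon\gamma) + V$, where $V$ is a smooth periodic matrix with second row $(\varepsilon,0)$. The diagonal part generates the semigroup of convolutions with the measures
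\begin{align*}
m_t = \mathrm{diag}\Big((4\pi t)^{-\frac12}\re^{-\frac{(x + c_0t)^2}{4t}}\de x,\ \re^{-\varepsilon\gamma t}\delta_{-c_0t}\Big).
\end{align*}
By the bounded perturbation theorem~\cite[Section~III.1]{EN}, $\El_0$ generates a $C_0$-semigroup on each $\Cub^m(\R)$, with domain $\Cub^{m+2} \times \Cub^{m+1}$. It is the sum of the norm-convergent Dyson-Phillips series, obtained by iterating Duhamel's formula.

Replacing $m_t$ by $\re^{-\ri\xi x}m_t$ in this series gives the semigroup $S(t,\xi)$ generated by $\El(\xi)$ on $\Cper$. These measures are entire in $\xi$ in the total variation norm, and locally bounded in $(t,\xi) \in [0,\infty) \times \C$. Hence $S(t,\xi)$ is entire in $\xi$ and locally bounded in $(t,\xi)$. For real $\xi$ we have
\begin{align} \label{e:symbolS}
S(t,\xi)\gb = \re^{-\ri\xi\cdot}\,\re^{\El_0t}\big(\re^{\ri\xi\cdot}\gb\big), \qquad \gb \in \Cper.
\end{align}

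\begin{lemma} \label{l:compact}
For $\xi \in I \setminus \{0\}$ the spectrum of $S(1,\xi)$ lies in the open unit disk. The same holds for $S(1,0)$, except for an isolated, algebraically simple eigenvalue $1$ with eigenfunction $\phi_0'$.
\end{lemma}
\begin{proof}
Let $(w_1,w_2)^\top(t) = \re^{\El_0t}\gb$. Duhamel's formula and the gradient bound for the heat kernel give $\|w_1(t)\|_{\Cub^1} \lesssim t^{-1/2}\|\gb\|$ for $0 < t \leq 1$. Moreover,
\begin{align*}
w_2(1) = \re^{-\varepsilon\gamma}g_2(\cdot + c_0) + \varepsilon\int_0^1\re^{-\varepsilon\gamma(1-s)}w_1(\cdot + c_0(1-s),s)\,\de s.
\end{align*}
Thus $\re^{\El_0}$ is the sum of a damped shift of norm $\re^{-\varepsilon\gamma}$ and a bounded operator from $\Cub(\R)$ to $\Cub^1(\R)$. By~\eqref{e:symbolS} and the Arzel\`a-Ascoli theorem, $S(1,\xi)$ is a compact perturbation of an operator of norm $\re^{-\varepsilon\gamma} < 1$. Its spectrum in $\{|z| \geq 1\}$ therefore consists of finitely many isolated eigenvalues of finite algebraic multiplicity~\cite[Section~IV.1]{EN}.

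The associated spectral subspace is finite-dimensional and invariant under $S(t,\xi)$, which acts on it as a matrix exponential. So it is spanned by generalized eigenfunctions of $\El(\xi)$ for eigenvalues with $\Re\,\lambda \geq 0$. For $\xi \neq 0$ there are none by (D2); note that $\El(\frac\pi T)$ and $\El(-\frac\pi T)$ are conjugate. For $\xi = 0$ the subspace is $\C\phi_0'$ by (D1) and (D3).
\end{proof}

\begin{proposition} \label{p:bloch}
There are $\xi_0 \in (0,\frac\pi T)$, $\kappa > 0$ and functions $\lambda_c(\xi) \in \C$, $\Phi_\xi \in \Cper$ and $P(\xi) \in \mathcal B(\Cper)$, holomorphic near $[-\xi_0,\xi_0]$, with the following properties.
\begin{itemize}
\item[(i)] $P(\xi)$ projects onto $\C\Phi_\xi$, and $\El(\xi)\Phi_\xi = \lambda_c(\xi)\Phi_\xi$, $\ell\Phi_\xi = 1$, $\ell P(0) = \ell$.
\item[(ii)] For $j = 0,1,2$ and $t \geq 0$,
\begin{align*}
\big\|\partial_\xi^j\big(S(t,\xi) - \re^{\lambda_c(\xi)t}P(\xi)\big)\big\| &\lesssim \re^{-\kappa t} \quad \text{if } |\xi| \leq \xi_0,\\
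\big\|\partial_\xi^jS(t,\xi)\big\| &\lesssim \re^{-\kappa t} \quad \text{if } \xi_0 \leq |\xi| \leq \tfrac\pi T.
\end{align*}
\item[(iii)] We have $d > 0$ and
\begin{align} \label{e:expand}
b(\xi) := \lambda_c(\xi) + \ri c_g\xi + d\xi^2 = O(\xi^3), \qquad \Phi_\xi = \phi_0' + \ri\xi\phi_1 + (\ri\xi)^2\phi_2 + O(\xi^3),
\end{align}
with $|b(\xi)| \leq \frac d2\xi^2$ on $[-\xi_0,\xi_0]$. Here $\phi_2$ is a smooth, real, $T$-periodic solution of
\begin{align} \label{e:phi2}
\El_0\phi_2 + 2D\phi_1' + \omega'(1)\phi_1 + D\phi_0' = d\phi_0'.
\end{align}
\end{itemize}
\end{proposition}
\begin{proof}
The Riesz projection of $S(1,0)$ for the simple eigenvalue $1$ continues to a holomorphic family of rank-one Riesz projections $P(\xi)$ of $S(1,\xi)$; see~\cite[Section~VII.1.3]{Kato}. These commute with $S(t,\xi)$. Hence $\Phi_\xi = P(\xi)\phi_0'/(\ell P(\xi)\phi_0')$ is an eigenfunction of $\El(\xi)$. Its eigenvalue $\lambda_c(\xi) = \ell\El(\xi)\Phi_\xi$ is holomorphic, as one sees by moving the derivatives onto $\Pt$.

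Fix $\xi_1 \in I$. For $\xi$ near $\xi_1$, set $S_e(t,\xi) = S(t,\xi)(\Id - P(\xi))$ if $\xi_1 = 0$, and $S_e(t,\xi) = S(t,\xi)$ otherwise. By Lemma~\ref{l:compact} and the spectral radius formula, $\|S_e(n,\xi_1)\| < \frac12$ for some $n \in \mathbb N$. This inequality persists on a complex disk about $\xi_1$, so $S_e(t,\xi)$ decays exponentially in $t$, uniformly on that disk. By Cauchy's estimates, so do its $\xi$-derivatives on a smaller disk. We choose $\xi_0$ using the disk about $0$ and cover the rest of $I$ by finitely many disks. This proves (ii). Letting $t \to \infty$ in $\ell S(t,0) = \ell$ gives $\ell P(0) = \ell$, which completes (i).

Write $\Phi_\xi = \phi_0' + \ri\xi p_1 + (\ri\xi)^2p_2 + O(\xi^3)$ and $\lambda_c(\xi) = \ri\xi\lambda_1 + (\ri\xi)^2\lambda_2 + O(\xi^3)$. Comparing powers of $\ri\xi$ in (i), in the sense of distributions, gives $\ell p_1 = \ell p_2 = 0$ and
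\begin{align*}
\El_0p_1 + 2D\phi_0'' + (c_0 - \lambda_1)\phi_0' = 0, \qquad \El_0p_2 + 2Dp_1' + (c_0 - \lambda_1)p_1 + D\phi_0' = \lambda_2\phi_0'.
\end{align*}
These ordinary differential equations show that $p_1$ and $p_2$ are smooth. Since~\eqref{e:bordered} is injective, they determine $(p_1,\lambda_1)$ and $(p_2,\lambda_2)$ uniquely, and these are therefore real. Comparison with~\eqref{e:phi1} yields $p_1 = \phi_1$ and $\lambda_1 = -c_g$. Applying $\ell$ to the second equation yields $\lambda_2 = d$. This proves~\eqref{e:expand} and~\eqref{e:phi2} with $\phi_2 = p_2$. Finally, (D2) gives $d \geq \theta_0 > 0$, and the bound on $b$ holds if $\xi_0$ was chosen small enough.
\end{proof}

\section{Mode filter and linear estimates} \label{s:lin}

We now convert Proposition~\ref{p:bloch} into bounds on $\Cub(\R)$. The principle is that an operator which vanishes to order $n$ on the critical mode gains a factor $t^{-n/2}$ when composed with $\re^{\El_0t}$.

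\subsection{From Bloch symbols to bounds in the supremum norm}

Call a bounded operator $B$ between spaces of scalar or vector-valued $\Cub$-functions \emph{admissible} if it commutes with translation by $T$ and maps bounded sequences tending pointwise to zero to sequences tending pointwise to zero. Examples are convolutions with finite measures and multiplications by functions in $\Cper$. Admissibility is preserved by sums, products, norm limits and, by dominated convergence, strong integrals over compact intervals. So $\re^{\El_0t}$ is admissible, by its Dyson-Phillips series.

The \emph{symbol} of $B$ is the operator $B(\xi)\gb = \re^{-\ri\xi\cdot}B(\re^{\ri\xi\cdot}\gb)$ on $\Cper$, where $\xi \in \R$. The symbol of a product is the product of the symbols.

\begin{lemma} \label{l:transfer}
Let $B$ be admissible, with a symbol that is $C^2$ near $I$. Then, uniformly in $B$ and $t \geq 1$,
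\begin{align*}
\|B\| \lesssim \sum_{j=0}^2t^{\frac{1-j}2}\int_I\big\|\partial_\xi^j\big(\re^{\ri c_g\xi t}B(\xi)\big)\big\|\,\de\xi.
\end{align*}
\end{lemma}
\begin{proof}
Using hat functions, decompose $\gb = \sum_{m \in \Z}\gb_m$ with $\gb_m$ supported in $|\zeta - mT| \leq T$ and $\|\gb_m\| \leq \|\gb\|$. Define $G_m(\xi) \in \Cper$ by
\begin{align*}
G_m(\xi)(\zeta) = \sum_{n \in \Z}\re^{-\ri\xi(\zeta + nT - mT)}\gb_m(\zeta + nT).
\end{align*}
At most two terms are nonzero, and $|\zeta + nT - mT| \leq T$ for these. Hence $\|\partial_\xi^jG_m(\xi)\| \lesssim \|\gb\|$ for $j \leq 2$.

The function $\xi \mapsto \re^{\ri\xi(\zeta - mT)}G_m(\xi)(\zeta)$ is $\frac{2\pi}T$-periodic with mean $\gb_m(\zeta)$. Its Riemann sums converge boundedly and pointwise in $\zeta$, so we may apply $B$ under the integral. For fixed $\zeta$ this gives
\begin{align*}
(B\gb_m)(\zeta) = \frac T{2\pi}\int_I\re^{\ri\xi x_m}f_m(\xi)\,\de\xi, \qquad f_m(\xi) = \big(\re^{\ri c_g\xi t}B(\xi)G_m(\xi)\big)(\zeta),
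\end{align*}
where $x_m = \zeta - mT - c_gt$. The integrand is periodic in $\xi$, and hence so is $\re^{\ri\xi x_m}f_m'(\xi)$. Two integrations by parts therefore produce no boundary terms, and
\begin{align*}
\Big(1 + \frac{x_m^2}t\Big)|(B\gb_m)(\zeta)| \lesssim \int_I\Big(|f_m| + \frac{|f_m''|}t\Big)\de\xi \lesssim \|\gb\|\sum_{j=0}^2t^{-\frac j2}\int_I\big\|\partial_\xi^j\big(\re^{\ri c_g\xi t}B(\xi)\big)\big\|\,\de\xi.
\end{align*}
By admissibility $B\gb = \sum_mB\gb_m$ pointwise. Since $\sum_m(1 + x_m^2/t)^{-1} \lesssim \sqrt t$, the claim follows.
\end{proof}

\subsection{The mode filter}

Choose an even, real, smooth function $\rho$, compactly supported in the interior of $I$, with $\rho = 1$ on $[-\xi_0,\xi_0]$. Let $\varrho$ be the real Schwartz function with $\int_\R\varrho(x)\re^{-\ri\xi x}\de x = \rho(\xi)$. We define
\begin{align*}
\Pi\gb = \varrho * \big(\Pt^*\gb\big), \qquad Jy = \phi_0'y + \phi_1y_\zeta + \phi_2y_{\zeta\zeta}.
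\end{align*}
The filter $\Pi$ extracts a scalar phase from a perturbation, and $J$ rebuilds a perturbation from a phase.

The range of $\Pi$ lies in the closed subspace $Y \subset \Cub(\R)$ of functions whose Fourier transform is supported in $I$. For $y \in Y$, the inequalities of Bernstein and of Landau-Kolmogorov state that
\begin{align} \label{e:BLK}
\|\partial_\zeta^{j+1}y\| \lesssim \|\partial_\zeta^jy\| \quad (j \geq 0), \qquad \|\partial_\zeta^jy\| \lesssim \|y\|^{1 - \frac j3}\|\partial_\zeta^3y\|^{\frac j3} \quad (j = 1,2).
\end{align}

Each of the operators $\partial_\zeta^j\Pi$, $J\Pi$, $A\Pi$ and, after integration by parts, $\Pi\El_0$ is a finite sum of operators $\gb \mapsto a_1\,\varrho^{(i)} * (a_2^*\gb)$ with smooth periodic $a_1,a_2$. Such an operator is admissible on all of $\Cub(\R)$. Expanding $a_2^*\gb$ in a Fourier series for $\gb \in \Cper$, we find that its symbol near $I$ is $a_1(\ri\xi)^i\rho(\xi)\langle a_2,\cdot\rangle$, which is smooth in $\xi$. In particular, $\Pi(\xi) = \rho(\xi)\ell$, and
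\begin{align} \label{e:seminorm}
[\gb] := \|(\Id - J\Pi)\gb\| + \|\partial_\zeta^3\Pi\gb\| + \|(\Pi\El_0 - A\Pi)\gb\|
\end{align}
is a continuous seminorm on $\Cub(\R)$.

\subsection{Linear estimates}

\begin{theorem} \label{t:linear}
For $\gb \in \Cub(\R)$ and $j = 0,1$ we have
\begin{align}
\|\re^{\El_0t}\gb\| + (1+t)^{\frac j2}\|\partial_\zeta^j\Pi\re^{\El_0t}\gb\| + (1+t)^{\frac32}\big[\re^{\El_0t}\gb\big] &\lesssim \|\gb\|, && t \geq 0, \label{e:lin1}\\
\big\|\partial_\zeta^j\big(\Pi\re^{\El_0t}\gb - \re^{At}(\Pt^*\gb)\big)\big\| &\lesssim t^{-\frac{j+1}2}\|\gb\|, && t \geq 1. \label{e:lin2}
\end{align}
\end{theorem}
\begin{proof}
Estimate~\eqref{e:lin1} is clear for $t \leq 1$, so let $t \geq 1$. Put $\Lambda_s(\xi) = -d\xi^2 + sb(\xi)$ for $s \in [0,1]$. If $Q$ is a smooth operator-valued function with $Q(\xi) = O(\xi^n)$, then, uniformly in $s$,
\begin{align} \label{e:gauss}
\sum_{i=0}^2t^{\frac{1-i}2}\int_{-\xi_0}^{\xi_0}\big\|\partial_\xi^i\big(\re^{\Lambda_s(\xi)t}Q(\xi)\big)\big\|\,\de\xi \lesssim t^{-\frac n2}.
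\end{align}
Indeed, with $a = |\xi| + t^{-1/2}$ we have $\|\partial_\xi^iQ\| \lesssim a^{n-i}$ and $|\partial_\xi^i\re^{\Lambda_st}| \lesssim (ta)^i\re^{-d\xi^2t/2}$ for $i \leq 2$. So the integrand is $\lesssim t^{(i-n)/2}\re^{-d\xi^2t/4}$.

Let $B$ be admissible with smooth symbol and $B(\xi)\Phi_\xi = O(\xi^n)$. By Proposition~\ref{p:bloch}(ii), the function $\re^{\ri c_g\xi t}B(\xi)S(t,\xi)$ equals $\re^{\Lambda_1(\xi)t}B(\xi)P(\xi)$ on $[-\xi_0,\xi_0]$ and zero on the rest of $I$, up to errors that decay exponentially in $t$ together with two $\xi$-derivatives. Lemma~\ref{l:transfer} and~\eqref{e:gauss} give $\|B\re^{\El_0t}\| \lesssim t^{-n/2}$.

For $B = \Id$ we take $n = 0$. For $|\xi| \leq \xi_0$ we have $\Pi(\xi)\Phi_\xi = 1$, and therefore
\begin{gather*}
(\partial_\zeta^j\Pi)(\xi)\Phi_\xi = (\ri\xi)^j \quad (j \geq 0), \qquad (\Pi\El_0 - A\Pi)(\xi)\Phi_\xi = b(\xi),\\
(\Id - J\Pi)(\xi)\Phi_\xi = \Phi_\xi - \phi_0' - \ri\xi\phi_1 - (\ri\xi)^2\phi_2.
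\end{gather*}
By~\eqref{e:expand}, all three operators in~\eqref{e:seminorm} have $n = 3$. This proves~\eqref{e:lin1}.

In the same way, $\re^{\ri c_g\xi t}$ times the symbol of $\partial_\zeta^j(\Pi\re^{\El_0t} - \re^{At}\Pi)$ is exponentially small, except for the term
\begin{align*}
(\ri\xi)^j\big(\re^{\Lambda_1t}\ell P(\xi) - \re^{\Lambda_0t}\ell\big) = \re^{\Lambda_1t}(\ri\xi)^j\big(\ell P(\xi) - \ell\big) + t\int_0^1\re^{\Lambda_st}(\ri\xi)^jb(\xi)\ell\,\de s
\end{align*}
on $[-\xi_0,\xi_0]$. Lemma~\ref{l:transfer} and~\eqref{e:gauss}, with $n = j+1$ and $n = j+3$, bound this operator by $Ct^{-(j+1)/2}$. Finally, set $f = \partial_\zeta^j\re^{At}(\Pt^*\gb)$. Since $\int\varrho = 1$,
\begin{align*}
\|\partial_\zeta^j\re^{At}\Pi\gb - f\| = \|\varrho * f - f\| \lesssim \|f_\zeta\| \lesssim t^{-\frac{j+1}2}\|\gb\|,
\end{align*}
and~\eqref{e:lin2} follows.
\end{proof}

\section{Normal form and nonlinear estimates} \label{s:nf}

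In this section we construct the change of variables $\Psi$ and prove the nonlinear estimate in~\eqref{e:two}. All functions are now real-valued.

\subsection{Local existence}

\begin{proposition} \label{p:local}
For $\wb_0 \in \Cub^3(\R) \times \Cub^2(\R)$, equation~\eqref{FHNco} has a unique maximal solution with $\ub(0) = \phi_0 + \wb_0$ and with the regularity~\eqref{e:reg} on an interval $[0,T_{\max})$. If $\|\ub(t)\|$ is bounded on this interval, then $T_{\max} = \infty$.
\end{proposition}
\begin{proof}
The difference $\wb = \ub - \phi_0$ solves $\partial_t\wb = \El_0\wb + N(\wb)$, where $N(\wb) = F(\phi_0 + \wb) - F(\phi_0) - F'(\phi_0)\wb$. On $\Cub^1(\R)$, the map $N$ is continuously differentiable and Lipschitz on bounded sets, and $\wb_0$ lies in the domain of the generator $\El_0$. Under these conditions there is a unique maximal classical solution, which is global unless its $\Cub^1$-norm blows up~\cite[Theorems~6.1.4 and~6.1.5]{Pazy}. If $\|\wb\|$ stays bounded, then $\|N(\wb)\|_{\Cub^1} \leq C\|\wb\|_{\Cub^1}$, and Gr\"onwall's inequality excludes blow-up.
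\end{proof}

\subsection{The modulated wave train}

Let $h(y) = \frac d\nu\log(1 + \frac\nu dy)$, with $h(y) = y$ if $\nu = 0$. Then $h(0) = 0$, $h'(0) = 1$ and $dh'' + \nu(h')^2 = 0$. The last relation is the Cole-Hopf transform: for $\theta = h(y)$ it gives
\begin{align} \label{e:CH}
h'(y)Ay = d\theta_{\zeta\zeta} - c_g\theta_\zeta + \nu\theta_\zeta^2.
\end{align}
For small $y \in Y$ we define the modulated wave train
\begin{align} \label{e:U}
U(y) = \phi(\cdot + \theta;1 + \theta_\zeta) + \theta_{\zeta\zeta}\,\phi_2(\cdot + \theta), \qquad \theta = h(y).
\end{align}
By~\eqref{e:BLK}, $U$ maps a neighborhood of $0$ in $Y$ smoothly into $\Cub^2(\R)$. We have $U(0) = \phi_0$ and $U'(0) = J$. The defect
\begin{align*}
\mathcal R(y) = \mathcal F(U(y)) - U'(y)Ay
\end{align*}
measures by how much $U$ fails to map solutions of $\partial_ty = Ay$ to solutions of~\eqref{FHNco}. Its linear part is $\mathcal R'(0) = \El_0J - JA$. The next lemma is the central computation of the paper.

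\begin{lemma} \label{l:defect}
For sufficiently small $y \in Y$ we have $\|\mathcal R(y) - \mathcal R'(0)y\| \lesssim \|y\|\,\|\partial_\zeta^3y\|$.
\end{lemma}
\begin{proof}
Write $y_j = \partial_\zeta^jy$. Then $\mathcal R(y)(\zeta) = R(\zeta,y_0,\ldots,y_4)$ for a smooth function $R$ that is periodic in $\zeta$. We first compute pointwise, regarding $y_0,\ldots,y_4$ as small independent variables. We write $f \equiv g$ if
\begin{align*}
|f - g| \lesssim |y_1|^3 + |y_1y_2| + y_2^2 + |y_3| + |y_4|,
\end{align*}
and claim that $R \equiv 0$.

By the chain rule, each of $\theta_\zeta^3$, $\theta_\zeta\theta_{\zeta\zeta}$, $\theta_{\zeta\zeta}^2$, $\partial_\zeta^3\theta$ and $\partial_\zeta^4\theta$ is $\equiv 0$. In particular, $k = 1 + \theta_\zeta$ may be replaced by $1$ in any term with a factor $\theta_{\zeta\zeta}$. Let $\dot\theta$ denote the expression~\eqref{e:CH}. It satisfies $\dot\theta_\zeta \equiv -c_g\theta_{\zeta\zeta}$ and $\dot\theta_{\zeta\zeta} \equiv \theta_{\zeta\zeta}\dot\theta \equiv 0$. Evaluating $\phi$ at $(\zeta + \theta;k)$ and $\phi_0,\phi_1,\phi_2$ at $\zeta + \theta$, we obtain
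\begin{align*}
U_\zeta &\equiv k\phi' + \theta_{\zeta\zeta}(\phi_1 + \phi_2'), & F(U) &\equiv F(\phi) + \theta_{\zeta\zeta}F'(\phi_0)\phi_2,\\
U_{\zeta\zeta} &\equiv k^2\phi'' + \theta_{\zeta\zeta}(\phi_0' + 2\phi_1' + \phi_2''), & U'(y)Ay &\equiv \dot\theta\phi' - c_g\theta_{\zeta\zeta}\phi_1.
\end{align*}
We insert these, and use first~\eqref{e:profile} and then~\eqref{e:phi2} and~\eqref{e:CH}:
\begin{align*}
R &\equiv \big(c_0k - \omega(k) - \dot\theta\big)\phi' + \theta_{\zeta\zeta}\big(\El_0\phi_2 + 2D\phi_1' + (c_0 + c_g)\phi_1 + D\phi_0'\big)(\zeta + \theta)\\
&\equiv \big(c_0k - \omega(k) + c_g\theta_\zeta - \nu\theta_\zeta^2\big)\phi'.
\end{align*}
By~\eqref{e:coeff} and Taylor's theorem, the last bracket is $O(|\theta_\zeta|^3)$. This proves the claim.

Next, write $R = R_0 + a_3y_3 + a_4y_4$, where $R_0 = R(\zeta,y_0,y_1,y_2,0,0)$ and $a_3,a_4$ are smooth functions of $(\zeta,y_0,\ldots,y_4)$, periodic in $\zeta$. By the claim, $|R_0| \lesssim |y_1|^3 + |y_1y_2| + y_2^2$. So the linear part of $R$ is $a_3(\zeta,0)y_3 + a_4(\zeta,0)y_4$, and
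\begin{align*}
\|\mathcal R(y) - \mathcal R'(0)y\| \lesssim \|y_1\|^3 + \|y_1\|\|y_2\| + \|y_2\|^2 + \|y\|_{\Cub^4}\big(\|y_3\| + \|y_4\|\big).
\end{align*}
By~\eqref{e:BLK} we have $\|y_1\|^3 \lesssim \|y\|^2\|y_3\|$ and $\|y_2\|^2 \lesssim \|y_1\|\|y_2\| \lesssim \|y\|\|y_3\|$, and the last term is $\lesssim \|y\|\|y_3\|$ as well.
\end{proof}

\subsection{The change of variables}

Any $\qb \in \Cub(\R)$ splits as $J\Pi\qb + (\Id - J\Pi)\qb$. For small $\qb$ we replace the linearized modulation $J$ by $U$ and define
\begin{align} \label{e:Psi}
\Psi(\qb) = U(\Pi\qb) + (\Id - J\Pi)\qb.
\end{align}
This map is smooth near $0$ in $\Cub(\R)$, with $\Psi(0) = \phi_0$ and $\Psi'(0) = \Id$. By the inverse function theorem, it has a smooth local inverse on a ball $\|\ub - \phi_0\| < \delta$. We take $\delta$ so small that, for $\qb = \Psi^{-1}(\ub)$, Lemma~\ref{l:defect} applies to $\Pi\qb$, we have $\|\Psi'(\qb)^{-1}\| \leq 2$, and
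\begin{align} \label{e:inverse}
\tfrac12\|\ub - \phi_0\| \leq \|\qb\| \leq 2\|\ub - \phi_0\|, \qquad \|\qb - (\ub - \phi_0)\| \lesssim \|\ub - \phi_0\|^2.
\end{align}

\begin{proposition} \label{p:nf}
Let $\ub$ be as in Proposition~\ref{p:local}, and suppose that $\|\ub(t) - \phi_0\| < \delta$ on $[0,t_*)$. Then $\qb = \Psi^{-1}(\ub)$ lies in $C([0,t_*),\Cub^2 \times \Cub^1) \cap C^1([0,t_*),\Cub)$, and $\Non := \partial_t\qb - \El_0\qb$ satisfies
\begin{align*}
\|\Non(t)\| \lesssim \|\qb(t)\|\,[\qb(t)], \qquad t \in [0,t_*).
\end{align*}
\end{proposition}
\begin{proof}
Set $y = \Pi\qb$, $\zb = \qb - Jy$ and $r = \Pi\El_0\qb - Ay \in Y$, so that $[\qb] = \|\zb\| + \|\partial_\zeta^3y\| + \|r\|$. The regularity of $\qb$ follows from that of $\ub$, because $\Psi^{-1}$ is smooth and $\ub - \qb = U(y) - Jy$ is continuous in time with values in $\Cub^2(\R)$.

Differentiating $\ub = \Psi(\qb)$ in time gives $\Psi'(\qb)\Non = \mathcal F(\ub) - \Psi'(\qb)\El_0\qb$. Since $\ub = U(y) + \zb$, we have
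\begin{align*}
\mathcal F(\ub) &= \mathcal F(U(y)) + \El_0\zb + F(U(y) + \zb) - F(U(y)) - F'(\phi_0)\zb,\\
\Psi'(\qb)\El_0\qb &= \El_0Jy + \El_0\zb + (U'(y) - J)(Ay + r).
\end{align*}
The term $\El_0\zb$ cancels upon subtraction, which leaves
\begin{align*}
\Psi'(\qb)\Non = \big(\mathcal R(y) - \mathcal R'(0)y\big) + \big(F(U(y) + \zb) - F(U(y)) - F'(\phi_0)\zb\big) - (U'(y) - J)r.
\end{align*}
By Lemma~\ref{l:defect} and the smoothness of $F$ and $U$, the three terms are bounded by constant multiples of $\|y\|\|\partial_\zeta^3y\|$, $(\|y\| + \|\zb\|)\|\zb\|$ and $\|y\|\|r\|$, respectively. As $\|y\| + \|\zb\| \lesssim \|\qb\|$, the estimate follows.
\end{proof}

\section{Nonlinear stability argument} \label{s:proof}

We combine Theorem~\ref{t:linear} with Proposition~\ref{p:nf}. The first step below is the whole iteration. The remaining steps translate its outcome into the assertions of the theorem.

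\begin{proof}[Proof of Theorem~\ref{t:main}]
Splitting the integral at $s = t/2$ shows that
\begin{align} \label{e:conv}
\int_0^t(1 + t - s)^{-a}(1+s)^{-\frac32}\,\de s \lesssim (1+t)^{-a}, \qquad 0 \leq a \leq \tfrac32.
\end{align}

\paragraph*{Global existence and decay.} Let $E_0 < \delta$, and let $t_* \leq T_{\max}$ be maximal such that $\|\ub(t) - \phi_0\| < \delta$ on $[0,t_*)$. On this interval $\qb = \Psi^{-1}(\ub)$ satisfies
\begin{align} \label{e:duhamel}
\qb(t) = \re^{\El_0t}\qb(0) + \int_0^t\re^{\El_0(t-s)}\Non(s)\,\de s,
\end{align}
and the function
\begin{align*}
\eta(t) = \sup_{0 \leq s \leq t}\Big(\|\qb(s)\| + (1+s)^{\frac32}[\qb(s)]\Big)
\end{align*}
is continuous. Proposition~\ref{p:nf} gives $\|\Non(s)\| \lesssim \eta(s)^2(1+s)^{-3/2}$. Hence~\eqref{e:lin1},~\eqref{e:inverse} and~\eqref{e:conv} provide a constant $C \geq 1$ with
\begin{align*}
\eta(0) \leq CE_0, \qquad \eta(t) \leq C\big(E_0 + \eta(t)^2\big), \qquad t \in [0,t_*).
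\end{align*}
If $4C^2E_0 < 1$, continuity implies $\eta \leq 2CE_0$, and so $\|\ub(t) - \phi_0\| \leq 4CE_0$ on $[0,t_*)$. If also $4CE_0 < \delta$, then $t_* = T_{\max}$, and $T_{\max} = \infty$ by Proposition~\ref{p:local}. We have proved~\eqref{e:reg},~\eqref{e:m1} and
\begin{align} \label{e:decay}
\|\qb(t)\| \lesssim E_0, \qquad [\qb(t)] \lesssim \frac{E_0}{(1+t)^{\frac32}}, \qquad \|\Non(t)\| \lesssim \frac{E_0^2}{(1+t)^{\frac32}}, \qquad t \geq 0.
\end{align}

\paragraph*{Construction of the phase.} Let $y = \Pi\qb \in C^1([0,\infty),Y)$ and $\mathcal D = \partial_t + c_g\partial_\zeta$. Then $\mathcal Dy = dy_{\zeta\zeta} + (\Pi\El_0 - A\Pi)\qb + \Pi\Non$. By~\eqref{e:BLK} and~\eqref{e:decay}, the function $f = y$ therefore satisfies
\begin{align} \label{e:class}
\|\partial_\zeta^jf(t)\| \lesssim \frac{E_0}{(1+t)^{\min\{j,2\}/2}}, \qquad \|\partial_\zeta^j\mathcal Df(t)\| \lesssim \frac{E_0}{1+t}
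\end{align}
for each fixed $j \geq 0$. By the chain and product rules, so do $\theta = h(y)$ and $\vartheta = \theta(1 - \theta_\zeta)$. The factor $1 - \theta_\zeta$ serves only to match the form of~\eqref{e:m3}.

To obtain a smooth phase that vanishes initially, we mollify along the characteristics of $\mathcal D$. Take $\chi \in C_c^\infty((0,1))$ with $\int\chi = 1$ and set
\begin{align*}
\psi(\zeta,t) = \int_0^t\chi(s)\,\vartheta(\zeta - c_gs,t - s)\,\de s = \int_0^t\chi(t-s)\,\vartheta(\zeta - c_g(t-s),s)\,\de s.
\end{align*}
The second expression shows that $\psi$ is smooth, that $\psi(0) = 0$ and $\psi(t) \in \Cub^m(\R)$ for all $m$, and that each derivative of $\psi$ is $O(E_0)$ for $t \leq 1$. For $t \geq 1$, the first expression is an average of translates of $\vartheta$. Hence $\psi$ satisfies~\eqref{e:class}, which implies~\eqref{e:m4}.

\paragraph*{Convergence to the modulated wave train.} The derivative of $\vartheta(\zeta - c_gs,t-s)$ with respect to $s$ is $-\mathcal D\vartheta$. So~\eqref{e:class} gives $\|\psi(t) - \vartheta(t)\|_{\Cub^1} \lesssim E_0/(1+t)$ for $t \geq 1$, and this bound is trivial for $t \leq 1$. Since $\vartheta_\zeta = \theta_\zeta - \theta_\zeta^2 - \theta\theta_{\zeta\zeta}$ and $\vartheta(1 + \theta_\zeta) = \theta - \theta\theta_\zeta^2$, we conclude that
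\begin{align} \label{e:psitheta}
\|\psi - \theta\| \lesssim \frac{E_0}{\sqrt{1+t}}, \qquad \|\psi_\zeta - \theta_\zeta\| + \|\psi(1 + \psi_\zeta) - \theta\| \lesssim \frac{E_0}{1+t}.
\end{align}
On the other hand,~\eqref{e:U} and~\eqref{e:Psi} give
\begin{align*}
\|\ub - \phi(\cdot + \theta;1 + \theta_\zeta)\| \lesssim \|\theta_{\zeta\zeta}\| + [\qb] \lesssim \frac{E_0}{1+t}.
\end{align*}
As $\phi$ is Lipschitz continuous,~\eqref{e:m3} follows from~\eqref{e:psitheta}. Estimate~\eqref{e:m2} then follows from~\eqref{e:m3} and~\eqref{e:m4}.

\paragraph*{The Hamilton-Jacobi approximation.} The inverse $h^{-1}$ is smooth on all of $\R$. By~\eqref{e:CH}, a function $\breve\psi$ of the stated regularity solves~\eqref{e:HJ} if and only if $\breve y = h^{-1}(\breve\psi)$ solves $\partial_t\breve y = A\breve y$ with $\breve y(0) = h^{-1}(\Pt^*\wb_0) \in \Cub^2(\R)$. For small $E_0$, the unique solution is thus $\breve\psi = h(\breve y)$ with $\breve y(t) = \re^{At}\breve y(0)$. It satisfies $t^{j/2}\|\partial_\zeta^j\breve\psi(t)\| \lesssim E_0$ for $j = 0,1$. Together with~\eqref{e:m4}, this proves~\eqref{e:m5} for $t \leq 1$.

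Let $t \geq 1$. By~\eqref{e:duhamel},
\begin{align*}
y(t) - \breve y(t) = \Big(\Pi\re^{\El_0t}\qb(0) - \re^{At}\big(\Pt^*\qb(0)\big)\Big) + \re^{At}\big(\Pt^*\qb(0) - \breve y(0)\big) + \int_0^t\Pi\re^{\El_0(t-s)}\Non(s)\,\de s.
\end{align*}
We bound the first term by~\eqref{e:lin2}. In the second, $\|\Pt^*\qb(0) - \breve y(0)\| \lesssim E_0^2$ by~\eqref{e:inverse}. For the third we use~\eqref{e:lin1},~\eqref{e:conv} and~\eqref{e:decay}. The result is
\begin{align*}
t^{\frac j2}\|\partial_\zeta^j(y(t) - \breve y(t))\| \lesssim E_0t^{-\frac12} + E_0^2, \qquad j = 0,1.
\end{align*}
The same bound holds for $\theta - \breve\psi = h(y) - h(\breve y)$, because $|\theta - \breve\psi| \lesssim |y - \breve y|$ and $|\theta_\zeta - \breve\psi_\zeta| \lesssim |y_\zeta - \breve y_\zeta| + |y_\zeta||y - \breve y|$. Combining it with~\eqref{e:psitheta} yields~\eqref{e:m5}.
\end{proof}

\section{Discussion and outlook} \label{s:disc}

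\subsection{Role of the hypotheses}

The particular structure of~\eqref{FHN} is needed mainly in the construction of the semigroups and in Lemma~\ref{l:compact}, where diffusion of the first component supplies compactness and the term $-\varepsilon\gamma v$ supplies the contraction. The group velocity enters the estimates only as a shift, which is why it may vanish; this extension was anticipated in~\cite[Section~6.1]{AdR}. Derivatives of $\wb_0$ are used only to make the solutions classical. By density and continuous dependence, the bound~\eqref{e:m1} therefore extends to mild solutions with small initial perturbations in $\Cub(\R)$.

\subsection{Open problems}

Since $\Psi$ is inverted near $\phi_0$, the phase must be small, and our argument does not cover the large modulations treated in~\cite{AdR2} for parabolic systems. It also depends on the critical mode being simple, so that~\eqref{e:CH} linearizes the phase equation. We do not know whether a comparable normal form exists when conservation laws produce several critical modes.

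\begin{thebibliography}{99}

\bibitem{AdR} J.~Alexopoulos and B.~de Rijk. Nonlinear stability of periodic wave trains in the FitzHugh-Nagumo system against fully nonlocalized perturbations. \emph{J. Differential Equations}, 457:114013, 2026. arXiv:2409.17859.

\bibitem{AdR2} J.~Alexopoulos and B.~de Rijk. Nonlinear dynamics of reaction-diffusion wave trains under large and fully nonlocalized modulations. arXiv:2508.08637, 2025.

\bibitem{ACRS1} M.~Avery, P.~Carter, B.~de Rijk, and A.~Scheel. Stability of coherent pattern formation through invasion in the FitzHugh-Nagumo system. \emph{J. Eur. Math. Soc.}, doi:10.4171/JEMS/1670. arXiv:2310.08765.

\bibitem{ACRS2} M.~Avery, P.~Carter, B.~de Rijk, and A.~Scheel. Diffusive synchronization of phase waves in the FitzHugh-Nagumo system. arXiv:2601.05377, 2026.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions, and G.~Papanicolaou. \emph{Asymptotic Analysis for Periodic Structures}. North-Holland, 1978.

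\bibitem{CS} P.~Carter and A.~Scheel. Wave train selection by invasion fronts in the FitzHugh-Nagumo equation. \emph{Nonlinearity}, 31, 2018.

\bibitem{dR} B.~de Rijk. Nonlinear stability and asymptotic behavior of periodic wave trains in reaction-diffusion systems against $C_{\mathrm{ub}}$-perturbations. \emph{Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2205.04272.

\bibitem{dRvW} B.~de Rijk and J.~van Winden. Stability and dynamics of planar fronts in reaction-diffusion systems under nonlocalized perturbations. arXiv:2601.05832, 2026.

\bibitem{DSSS} A.~Doelman, B.~Sandstede, A.~Scheel, and G.~Schneider. The dynamics of modulated wave trains. \emph{Mem. Amer. Math. Soc.}, 199(934), 2009.

\bibitem{EN} K.-J.~Engel and R.~Nagel. \emph{One-Parameter Semigroups for Linear Evolution Equations}. Springer, 2000.

\bibitem{Evans} J.~W.~Evans. Nerve axon equations. III. Stability of the nerve impulse. \emph{Indiana Univ. Math. J.}, 22, 1972.

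\bibitem{GS} T.~Gallay and A.~Scheel. Diffusive stability of oscillations in reaction-diffusion systems. \emph{Trans. Amer. Math. Soc.}, 363, 2011. arXiv:0806.4915.

\bibitem{HRS} B.~Hilder, B.~de Rijk, and G.~Schneider. Nonlinear stability of periodic roll solutions in the real Ginzburg-Landau equation against $C_{\mathrm{ub}}^m$-perturbations. \emph{Comm. Math. Phys.}, 400, 2023.

\bibitem{JNRZ} M.~A.~Johnson, P.~Noble, L.~M.~Rodrigues, and K.~Zumbrun. Nonlocalized modulation of periodic reaction diffusion waves: the Whitham equation. \emph{Arch. Ration. Mech. Anal.}, 207, 2013. arXiv:1105.5044.

\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1995.

\bibitem{Pazy} A.~Pazy. \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}. Springer, 1983.

\bibitem{SSSU} B.~Sandstede, A.~Scheel, G.~Schneider, and H.~Uecker. Diffusive mixing of periodic wave trains in reaction-diffusion systems. \emph{J. Differential Equations}, 252, 2012.

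\bibitem{SW} A.~Scheel and Q.~Wu. Diffusive stability of Turing patterns via normal forms. \emph{J. Dynam. Differential Equations}, 27, 2015. arXiv:1303.2418.

\bibitem{Sch} G.~Schneider. Diffusive stability of spatial periodic solutions of the Swift-Hohenberg equation. \emph{Comm. Math. Phys.}, 178, 1996.

\bibitem{Zum} K.~Zumbrun. Forward-modulated damping estimates and nonlocalized stability of periodic Lugiato-Lefever waves. arXiv:2203.01770, 2022.

\end{thebibliography}
\end{document}
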